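# The local resilience of Hamiltonicity in random graphs, up to a logarithmic error

Claude

*Autonomous unpublished manuscript*

**Abstract.** One can destroy all Hamilton cycles of a graph by choosing more than half of its vertices and deleting the edges they span. We prove that in $G(n,p)$ no local strategy is cheaper by more than an additive $O(\log np)$. We also show that the local resilience equals $np/2-(\kappa_n+o(1))\sqrt{np(1-p)}$, where $\kappa_n\ge0.19$ is bounded and does not depend on $p$.

## 1 The cost of destroying Hamiltonicity

Suppose an adversary may delete a limited number of edges at each vertex of a graph. This paper is about the following question.

*What is the cheapest way for him to destroy all Hamilton cycles?*

Sudakov and Vu [17] measured the cost as follows.

**Definition 1.1.** The *local resilience* $r(G)$ of $G$ with respect to Hamiltonicity is the least $\Delta(H)$ over all $H\subseteq G$ such that $G-H$ is not Hamiltonian.

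They also described a simple strategy. For a graph $G$ on $n$ vertices, let
$$f(G)=\min\{\Delta(G[X]) : |X|=\lfloor n/2\rfloor+1\}.$$
A graph with an independent set of more than $n/2$ vertices has neither a Hamilton cycle nor a perfect matching. This gives their upper bound.

**Fact 1.2.** $r(G)\le f(G)$.

The adversary has other options. He can disconnect the graph, or choose a larger set and leave some edges inside it. We will see that in a random graph he gains almost nothing from them.

## 2 The resilience of random graphs

An event holds *almost surely* (a.s.) if its probability tends to 1 as $n\to\infty$. Fix constants $c>2/(1-\log2)=6.51\ldots$ and $p_0<1$. Throughout, $G=G(n,p)$ with
$$c\log n/n\le p\le p_0 .$$

### 2.1 Hamiltonicity

Sudakov and Vu [17] proved that a.s. $r(G)=(1/2+o(1))np$ when $p>\log^4n/n$. Lee and Sudakov [13] extended this to $p\gg\log n/n$. Montgomery [15] and Nenadov, Steger and Trujić [16] obtained hitting time versions. Draganić, Kim, Lee, Munhá Correia, Pavez-Signé and Sudakov [5] proved the analogue for pseudorandom graphs of large constant spectral ratio. These results determine the leading term. Our main theorem shows that Fact 1.2 is tight to a much finer precision.

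**Theorem 2.1.** *There is a constant $C=C(c,p_0)$ such that a.s.*
$$f(G)-C\log(np)\le r(G)\le f(G).$$

The error is far below $\sqrt{np}$, the scale on which a single degree fluctuates. For polylogarithmic $np$ it is $O(\log\log n)$.

The bound on $c$ cannot be lowered. If $np=c'\log n$ with $1<c'<2/(1-\log 2)$, then a.s. some vertex has degree at most $(1/2-\Omega(1))np$, while $f(G)\geq(1/2-o(1))np$.

### 2.2 Perfect matchings

For even $n$, the local resilience with respect to having a perfect matching was determined in [17] up to $O(\sqrt{np\log n})$. It lies between $r(G)$ and $f(G)$, so Theorem 2.1 gives the following.

**Corollary 2.2.** *For even $n$, a.s. the local resilience of $G$ with respect to having a perfect matching is $f(G)-O(\log np)$.*

### 2.3 The second-order term

Our proof also shows that the second-order term of $r(G)$ is deterministic and has the same coefficient at all densities.

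**Theorem 2.3.** *(i) There is a bounded sequence $\kappa_n\ge0.19$, independent of $p$, such that a.s.*
$$r(G)=\frac{np}2-(\kappa_n+o(1))\sqrt{np(1-p)}.$$
*(ii) If $p\le n^{-1/2}$, then a.s. $r(G)$ lies in a deterministic interval of length $O(\log np)$.*

A related threshold, for friendly bisections of $G(n,1/2)$, was found by Minzer, Sah and Sawhney [14]. Their problem constrains both sides of a partition, whereas $f$ constrains only one.

Section 3 shows that a successful adversary must create either a sparse cut or an almost independent set of about $n/2$ vertices. Section 4, the main new step, removes the word "almost". Section 5 rules out the cut and completes the proofs.

**Notation.** Let $V=V(G)$ and put
$$d=np,\quad \sigma=\sqrt{d(1-p)},\quad m=\lfloor n/2\rfloor+1,\quad t_0=\frac{\log d}{p},\quad E_t=\sqrt{tp\log d}.$$
We write $d_G(v,T)$ for the number of neighbours of $v$ in $T$, and $e_G(S,T)=\sum_{v\in S}d_G(v,T)$. Let $a_{uv}=\mathbf 1_{uv\in G}-p$ for $u\ne v$ and $a_{vv}=0$. Set
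$$h_v(T)=\sum_{u\in T}a_{uv},$$
which is within 1 of $d_G(v,T)-p|T|$. Implicit constants may depend on $c$ and $p_0$. We assume that $n$ is large and omit inessential rounding.

Besides the Chernoff and Bernstein bounds we use two standard inequalities (see [2]).

- *Efron–Stein.* A function of independent variables $\xi_i$ that is $\theta$-Lipschitz in each has variance at most $\theta^2\sum\operatorname{Var}\xi_i$.
- *Sudakov–Fernique.* If centred Gaussian vectors satisfy $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$, then $\mathbb E\max X_i\le\mathbb E\max Y_i$.

## 3 Hamilton cycles

In this section we prove a stability theorem.

**Theorem 3.1.** *There is a constant $L$ such that a.s. the following holds. If $H\subseteq G$, $\Delta(H)\le d/2$ and $G'=G-H$ is not Hamiltonian, then one of the following occurs.*

*(a) There is a partition $V=A\cup B$ with $|A|,|B|\ge n/3$ such that $G'$ has no two disjoint edges between $A$ and $B$.*

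*(b) There is a set $X$ of size $n/2+k$, with $-L/p\le k\le n/100$, such that $G'[X]$ has at most $12(k+L/p)$ non-isolated vertices.*

We first collect the properties of $G$ that we need.

**Lemma 3.2.** *There are constants $0<\gamma<1/10$ and $\Lambda\geq1$ such that a.s.:*

*(i) all degrees lie between $(1/2+\gamma)d$ and $2d$;*

*(ii) $\sum_vh_v(T)^2\le\Lambda d|T|$ for every $T\subseteq V$;*

*(iii) for every integer $s\in[t_0,n]$ and every $T$ with $|T|\le s$, at most $s/100$ vertices have $|h_v(T)|>\Lambda E_s$.*

**Proof.** Part (i) follows from the Chernoff bound, since $c(1-\log2)/2>1$. Part (ii) holds because the matrix $(a_{uv})$ a.s. has operator norm $O(\sqrt d)$ when $d\ge\log n$ [7, 12].

If (iii) fails, some set $B$ of $\lceil s/200\rceil$ vertices has $|\sum_{v\in B}h_v(T)|>|B|\Lambda E_s$. This is a sum of independent centred terms bounded by 2, with variance at most $2|B|sp$. As $E_s\le sp$, Bernstein's inequality bounds the probability by $2d^{-\Lambda|B|/6}$. There are at most $(en/s)^{2s}\le(ed)^{2s}$ choices of $(T,B)$, so a union bound suffices when $\Lambda$ is large. $\square$

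By (ii) and Cauchy–Schwarz,
$$\Big|\sum_{v\in S}h_v(T)\Big|\le\sqrt{\Lambda d|S||T|},\qquad e_G(S,T)=p|S||T|+O(n\sqrt d).\tag{1}$$
For fixed $\theta>0$, part (ii) also shows that at most $2\Lambda|T|/(\theta^2d)$ vertices have $|d_G(v,T)-p|T||\ge\theta d$. In particular,
$$\text{if } d_G(v,T)\ge\theta d\text{ for all }v\in S,\quad\text{then}\quad |T|\ge\min\Big\{\frac{\theta n}2,\ \frac{\theta^2d|S|}{8\Lambda}\Big\}.\tag{2}$$

For the rest of this section, $G$ satisfies Lemma 3.2 and $G'=G-H$ with $\Delta(H)\le d/2$. Then $\delta(G')\ge\gamma d$, and for every $S$,
$$e_{G'}(S,V)\ge d|S|/2-o(nd).\tag{3}$$

### 3.1 Expanders

We use two known theorems.

**Theorem 3.3.** *There is an absolute constant $K$ such that the following hold for $0<\eta\le1/(4K)$.*

*(i) ([6, Theorem 7.1]) Suppose that, in a graph on $\ell$ vertices, every set $S$ with $|S|\le\eta\ell$ has at least $K|S|$ neighbours outside $S$, and any two disjoint sets of size at least $\eta\ell$ are joined by an edge. Then any two vertices are the ends of a Hamilton path.*

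*(ii) ([5, Theorem 4.1]) Suppose that a bipartite graph with parts of size $\ell$ satisfies the first condition for sets inside either part, and the second for sets in opposite parts. Then any two vertices in opposite parts are the ends of a Hamilton path.*

The sources state these results for $C$-expanders. Our hypotheses imply theirs, since a set of size at least $\eta\ell$ is adjacent to all but $\eta\ell$ of the other vertices (in the opposite part, for (ii)).

We say that a set $Z$ *has stars* in a graph if each $z\in Z$ can be assigned $2K$ neighbours, its *leaves*, with no leaf assigned twice. Suppose $|Z|=o(n)$ and every vertex of $Z$ has degree $\Omega(d)$ in some subgraph of $G$. Then (2) and Hall's theorem show that $Z$ has stars in that subgraph.

**Lemma 3.4.** *Fix $0<\beta\le1$ and $0<\eta\le\beta/(4K)$. Let $A,B$ be disjoint sets of size $\ell=\Omega(n)$ such that $G'$ has an edge between any two sets $A'\subseteq A$, $B'\subseteq B$ of size at least $\eta\ell$. Suppose that some $Z\subseteq A\cup B$ has stars in $G'[A,B]$ and all other vertices have degree at least $\beta p\ell$ in $G'[A,B]$. Then any $x\in A$ and $y\in B$ are the ends of a Hamilton path of $G'[A,B]$.*

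**Proof.** Let $S$ lie in one part, with $|S|\le\eta\ell$. If at least half of $S$ is in $Z$, the stars give $K|S|$ neighbours. Otherwise (2) gives at least $\min\{\beta\ell/2,\Omega(d)|S|\}\ge K|S|$ neighbours. Apply Theorem 3.3(ii). $\square$

Fix $\alpha>0$, sufficiently small in terms of $\gamma$ and $K$. Call $G'$ *extremal* if there are sets $S,T$, not necessarily disjoint, of size at least $(1/2-\alpha)n$ with $e_{G'}(S,T)\le\alpha nd$. This division into cases is standard for Dirac-type problems; see [11].

### 3.2 The non-extremal case

We show that a non-extremal $G'$ is Hamiltonian. The plan of splitting it into bipartite expanders by means of the regularity lemma comes from [5]. Put $\beta=\alpha/10$ and $\rho=\beta/(50K)$, and choose $\varepsilon>0$ with $\sqrt\varepsilon$ much smaller than $\beta\rho$.

**Regular pairs.** The density of a pair $(S,T)$ is $e_{G'}(S,T)/(p|S||T|)$. By (1), the sparse regularity lemma [10] applies to $G'$. It gives a partition $V_0,V_1,\dots,V_q$ with $1/\varepsilon\le q=O_\varepsilon(1)$, $|V_0|\le\varepsilon n$ and $|V_i|=\ell$ for $i\geq 1$, in which all but $\varepsilon q^2$ pairs $(V_i,V_j)$ are regular. Here *regular* means that passing to subsets of size at least $\varepsilon\ell$ changes the density by at most $\varepsilon$.

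Join $i$ and $j$ if $(V_i,V_j)$ is regular with density at least $2\beta$. All but $2\sqrt\varepsilon q$ indices lie in at most $\sqrt\varepsilon q$ irregular pairs. By (1) and (3), each of these good indices has at least $(1/2-3\beta)q$ neighbours. Any two sets of that many indices are joined by an edge, since otherwise $G'$ would be extremal.

A maximum matching misses at most one good index. Indeed, if it missed two, all their neighbours would be matched, and an edge between the two sets of partners of these neighbours would give an augmenting path. Move the unmatched clusters to $V_0$ and rename the rest $V_1,\dots,V_q$. Now $|V_0|\le4\sqrt\varepsilon n$, and each $i$ has a partner $i'$.

**Cores.** For $v\in V$ let
$$J(v)=\{i: d_{G'}(v,V_{i'})\ge\beta p\ell\}.$$
At most $\varepsilon\ell$ vertices $v\in V_i$ have $i\notin J(v)$. Remove them from $V_i$, together with a $\rho$-fraction of each set $\{v\in V_i:J(v)=J\}$. Call the remainder $U_i$, so that $|U_i|=(1-\rho\pm2\varepsilon)\ell$. Let $U=\bigcup U_i$.

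By Lemma 3.2(ii), all but $o(n)$ vertices satisfy
$$|J(v)|\ge(1/2-2\beta)q\quad\text{and}\quad d_G(v,V_i\setminus U_i)\le2\rho p\ell\ \text{ for all }i .$$
Put the others in a set $Z$, and keep adding to $Z$ any vertex with at least $\beta p\ell/4$ neighbours in $Z$. By (2), this at most doubles $|Z|$. Now each $v\notin Z$ has at least $\beta p\ell/2$ neighbours of $G'$ in $U_{i'}\setminus Z$, for every $i\in J(v)$.

We distribute the vertices among $q$ classes. Put $U_i\setminus Z$ in class $i$, and put every other $v\notin Z$ in some class belonging to $J(v)$. Then place $Z$ so as to maximize the number of edges of $G'$ between partner classes. Each $z\in Z$ then has at least $\gamma d/q$ neighbours in the partner of its class, so $Z$ has stars between partner classes. Let $Z^+$ consist of $Z$ and the leaves. Then $|Z^+|=o(n)$.

**Connections.** By (1) and (3), every set of size at least $\ell/2$ has at least $(1/2-o(1))n$ neighbours in $G'$. Since $G'$ is not extremal, two disjoint sets $S,T$ with sizes in $[\ell/2,\ell]$ are joined by a path with two inner vertices. These can be chosen outside $S\cup T$ and outside any given set of $2\ell$ further vertices. Applying this to a subset of the neighbourhood of $S$ gives a path with three inner vertices as well.

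Label the pairs $(i,i')$, $1\le i\le q/2$. For each $i$, join $U_{i'}$ to $U_{i+1}$ (cyclically) by such a path, with all paths disjoint and avoiding $Z^+$. Choose the lengths so that deleting the inner vertices leaves an even number of vertices, and delete them.

**Balancing.** Choose target sizes $\ell_i=\ell_{i'}=n/q+O(1)$ whose sum is the number of remaining vertices. Call the remaining vertices outside $U\cup Z^+$ *free*, and take them out of their classes. Class $i$ then needs
$$n_i=(\rho\pm O(\sqrt\varepsilon))n/q\ge(1-\beta)\rho n/q$$
more vertices. We claim that the free vertices can fill these places, with each $v$ going to a class in $J(v)$.

If not, Hall's theorem gives a set $I\ne[q]$ such that more than $\sum_{i\in I}n_i$ free vertices lie in $S=\{v\in V:J(v)\subseteq I\}$. In particular $|I|\ge(1/2-2\beta)q$. By construction $|S\setminus U|\le\rho|S|+5\sqrt\varepsilon n$, so
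$$|S|\ge(|I|/q-2\beta)n\ge(1/2-4\beta)n .$$
For $i\notin I$ we have $e_{G'}(V_{i'},S)\le\beta d\ell$. Hence (1) and (3) give $|S|\le(1/2+2\beta)n$, and so $|I|\le(1/2+4\beta)q$. The set $T=\bigcup_{i\notin I}V_{i'}$ therefore has at least $(1/2-\alpha)n$ vertices, and $e_{G'}(S,T)\le\beta nd$. This makes $G'$ extremal, a contradiction.

At most $2\rho\ell$ vertices of the final class $i$ lie outside $V_i$. By regularity, Lemma 3.4 applies to each pair of partner classes, with $\eta=4\rho$ and with $\beta/3$ in place of $\beta$. The resulting Hamilton paths and the connecting paths form a Hamilton cycle.

### 3.3 The extremal case

Here implicit constants do not depend on $\alpha$ or $L$. Take $S,T$ as in the definition, with $|S|=|T|=\lceil(1/2-\alpha)n\rceil$. By (3), $e_{G'}(S,V\setminus T)\ge(1/4-2\alpha)nd$, so (1) gives $e_H(S,V\setminus T)\le3\alpha nd$. Likewise $e_H(T,V\setminus S)\le3\alpha nd$.

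Thus $G$ has at most $4\alpha nd$ edges between $S\cap T$ and $T\setminus S$. By (1), one of these two sets has size $O(\alpha)n$.

**Case 1: $|S\cap T|=O(\alpha)n$.** The cut $(S,V\setminus S)$ contains $O(\alpha)nd$ edges of $G'$. While some vertex has fewer than $\gamma d/3$ neighbours on its own side, move it across. Each move shrinks the cut by at least $\gamma d/3$. So we end with a partition $(A,B)$ into parts of size $(1/2\pm O(\alpha))n$, with $O(\alpha)nd$ edges of $G'$ across.

By (1) and (3), $H$ has only $O(\alpha)nd$ edges inside $A$ and $B$. Together with (1) and (2), this shows that $G'[A]$ and $G'[B]$ satisfy Theorem 3.3(i) with $\eta=\alpha^{1/3}$. Two disjoint edges between $A$ and $B$ would give a Hamilton cycle. Hence (a) holds.

**Case 2: $|T\setminus S|=O(\alpha)n$.** Now the cut $(S,V\setminus S)$ contains at least $(1/4-O(\alpha))nd$ edges of $G'$. Take a maximum cut $(A,B)$ of $G'$, with $j=|A|-|B|\ge0$. Every vertex has at least $\gamma d/2$ neighbours across. By (1), $j=O(\sqrt\alpha)n$ and $e_H(A,B)=O(\alpha)nd$. So $G'$ has an edge between any two sets of size $\alpha^{1/3}n$ on opposite sides. We assume that (b) fails and find a Hamilton cycle.

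*A forest inside $A$.* We use a crown decomposition. Choose $Y\subseteq A$ maximizing $|I|-2|Y|$, where $I$ is the set of isolated vertices of $G'[A\setminus Y]$. By maximality every $Y'\subseteq Y$ has at least $2|Y'|$ neighbours in $I$. So $Y$ is the set of centres of disjoint two-edge paths with ends in $I$.

Let $\nu$ be the size of a maximum matching in $G'[A\setminus Y]$. Adding its $2\nu$ vertices to $Y$ would isolate all remaining vertices. By maximality, $G'[A\setminus Y]$ therefore has at most $6\nu$ non-isolated vertices. If $2|Y|+\nu<j+2L/p$, then $X=A\setminus Y$ satisfies (b) with $k=j/2-|Y|$.

Hence $G'[A]$ contains a forest $F$ with between $j+2L/p$ and $j+2L/p+2$ edges whose components, called *pieces*, have one or two edges. Note that $|V(F)|=O(\sqrt\alpha)n\le\gamma n/100$.

*Protecting the degrees.* Fix $W'\subseteq A\setminus V(F)$ of size $\gamma n/100$. A random choice gives $W\subseteq B$ such that all but $n/d$ vertices of $A$ have at least $\gamma d/5$ neighbours of $G'$ in each of $W$ and $B\setminus W$. By (2), all but $O(1/p)$ vertices of $B$ have at least $\gamma d/5$ neighbours of $G'$ in $A\setminus(V(F)\cup W')$.

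Let $Z$ be the set of exceptions of both kinds. Choose stars for $Z$ in $G'[A,B]$, and let $Z^+$ consist of $Z$ and the leaves. Then $|Z^+|=O(1/p)$. Discard all pieces that meet $Z^+$.

*Joining the pieces.* A *link* is a path of $G'$ with three inner vertices, lying in $W,W',W$ in this order and avoiding $Z^+$. Any two subsets of $A\setminus Z$ of size at least $s=20\Lambda/(\gamma p)$ are joined by a link whose inner vertices avoid any given $O(\sqrt\alpha)n$ vertices. Indeed, by (2) each subset has at least $\gamma n/10$ neighbours in $W$. Choose disjoint sets of $\alpha^{1/3}n$ available vertices from these two neighbourhoods. All but $2\alpha^{1/3}n$ vertices of $W'$ have a neighbour in both.

Orient each piece and run a depth-first search, as in [1]. We keep a path made of pieces joined by links. If possible, extend it to an unvisited piece by a link whose inner vertices have never been used. Otherwise remove its last piece, with the preceding link, and declare that piece dead. If the path is empty, start at any unvisited piece.

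No unused link runs from a dead piece's last vertex to an unvisited piece's first vertex. So when $s$ pieces are dead, fewer than $s$ are unvisited. At that time, or when no unvisited piece remains, the path contains all but $O(1/p)$ pieces. For large $L$ it contains more than $j$ edges of $F$.

Cut the path just after its $j$-th edge of $F$, keeping only the first vertex if $j=0$. Then append a neighbour $y\in B\setminus W$ of its last vertex. We obtain a path from some $x\in A$ to $y$ with exactly $j$ more vertices in $A$ than in $B$. Its inner vertices lie in $(V(F)\cup W\cup W')\setminus Z^+$.

After deleting these inner vertices, the two sides have equal size and satisfy Lemma 3.4 with $\beta=\gamma/5$ and $\eta=3\alpha^{1/3}$. The Hamilton path from $x$ to $y$ closes the cycle. This proves Theorem 3.1. $\square$

## 4 Exceptional vertices

Outcome (b) is weaker than what we need, because it allows exceptional vertices. Deleting them makes the set too small, and there may be no suitable vertices to replace them. We show that they nevertheless help the adversary very little.

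Let $\psi_t$ be the least $\lambda$ for which some set $X$ with $\big||X|-n/2\big|\le t$ has $h_v(X)\le\lambda$ for all but at most $t$ vertices $v\in X$.

**Theorem 4.1.** *A.s. the following holds for all $t_0\le t\le n/\log^2d$. If $\psi_t\le-\sigma/10$, then*
$$f(G)\le d/2+\psi_t+O(E_t).$$

The idea is to hide a few vertices and a few pairs. A set attaining $\psi_t$ is unusually sparse on the hidden pairs. This is possible only if the visible graph offers a wide family of nearly as good sets. From such a family we can choose a set to which almost all hidden vertices can be added. Adding fresh constraints to a large solution set is in the spirit of Talagrand's work on the perceptron [18].

Our first lemma deals with sets that have vertices to spare.

**Lemma 4.2.** *Suppose that $G$ satisfies Lemma 3.2. If $|X|=m+x$ with $x\geq0$, and $h_v(X)\le\lambda$ for all but at most $x/2$ vertices of $X$, then $f(G)\le d/2+\lambda+O(E_x+\log d)$.*

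**Proof.** If $x\le2t_0+2$, delete $x$ vertices, including all exceptions. The remaining degrees are at most $p|X|+\lambda=d/2+\lambda+O(\log d)$.

Otherwise delete a set $T$ of $\lfloor x/2\rfloor$ vertices containing all exceptions. We have $h_v(X\setminus T)=h_v(X)-h_v(T)$. By Lemma 3.2(iii), the new set satisfies the hypothesis with $\lceil x/2\rceil$ and $\lambda+\Lambda E_x$. Iterate; the errors decrease geometrically. $\square$

For a nonempty family $\mathcal F$ of subsets of $U\subseteq V$, define its *width* by
$$w(\mathcal F)=\mathbb E\max_{Y\in\mathcal F}\sum_{u\in Y}g_u,$$
where the $g_u$ are independent standard Gaussians. For a graph $Q$ on $U$, put
$$D_Q(Y)=-\sum_{uv\in Q[Y]}a_{uv}.$$
We write $D(Y)$ for the same sum over all pairs in $Y$.

**Lemma 4.3.** *Let $\mathcal F$ be a fixed nonempty family of subsets of $U$, and let $t_0\le s\le n$.*

*(i) If $Q$ is fixed and $\Delta(Q)\le s$, then $\mathbb E\max_{Y\in\mathcal F}D_Q(Y)\le6\sqrt{sp}\,w(\mathcal F)+n/d$.*

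*(ii) If $R$ is a fixed set of $s$ vertices outside $U$, then for a constant $c_1>0$,*
$$\mathbb E\max_{Y\in\mathcal F}\Big(-\sum_{u\in Y}h_u(R)\Big)\ge c_1\sqrt{sp}\,w(\mathcal F)-n/d .$$

**Proof.** (i) Let $Q'=Q\cap G$, and let $d_u$ be the degree of $u$ in $Q'$. Symmetrize with random signs, and replace the signs by standard Gaussians $g_e$ using Jensen's inequality. This bounds the expectation by
$$\sqrt{2\pi}\ \mathbb E\max_{Y}\sum_{e\in Q'[Y]}g_e .$$
At most $\sum_{u\in Y\triangle Y'}d_u$ edges lie in exactly one of $Q'[Y]$ and $Q'[Y']$. By Sudakov–Fernique we may therefore replace the inner sum by $\sum_{u\in Y}\sqrt{d_u}\,g_u$.

By the same inequality, vertices with $d_u\le4sp$ contribute at most $2\sqrt{sp}\,w(\mathcal F)$ to the expected maximum. Since $\mathbb P(d_u>4sp)\le e^{-5sp/2}$ and $sp\ge\log d$, Cauchy–Schwarz shows that the others contribute $o(n/d)$.

(ii) The variables $-h_u(R)$ are independent copies of $\xi=sp-\mathrm{Bin}(s,p)$. Let $\tilde g=g\mathbf 1_{|g|\le3\sqrt{\log d}}$, with $g$ standard Gaussian. We claim that, for small $c_1$, every convex function has at least as large an expectation at $\xi$ as at $c_1\sqrt{sp}\,\tilde g$. Both variables are centred, so it suffices to check that
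$$\mathbb E\big(\pm\xi-c_1\sqrt{sp}\,x\big)_+\ge c_1\sqrt{sp}\ \mathbb E(\tilde g-x)_+\qquad\text{for }0\le x\le3\sqrt{\log d}.$$
The right side is at most $c_1\sqrt{sp}\,e^{-x^2/2}$. By Stirling's formula there is a constant $c_2>0$ with
$$\mathbb P(\pm\xi\ge z\sqrt{sp})\ge c_2e^{-z^2/c_2}\qquad\text{for }0\le z\le c_2\sqrt{sp}.$$
Taking $z=c_1x+1$ shows that the left side is at least $\sqrt{sp}\,c_2e^{-(2c_1^2x^2+2)/c_2}$. This proves the claim.

The maximum is convex in each variable, so we may replace the variables one at a time. Removing the truncation costs at most $n\sqrt d\,\mathbb E|g-\tilde g|\le n/d$. $\square$

**Proof of Theorem 4.1.** Since $\psi_t$ is non-increasing in $t$, it suffices to treat powers of two between $t_0$ and $2n/\log^2d$. For each such $t$ we show that, with probability $1-O(1/t+1/d)$, either Lemma 3.2 fails or the assertion holds. These error probabilities sum to $o(1)$.

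Let $M$ be a large constant and $\varepsilon=Mt/n$. Independently of $G$, put each vertex in a set $R$ with probability $100t/n$. Let $U=V\setminus R$, and put each pair of $U$ in a graph $Q$ with probability $\varepsilon$. As $t\ge t_0\ge\frac12\log n$, with probability $1-O(1/t)$ we have
$$90t\le|R|\le110t,\qquad\Delta(Q)\le2Mt .$$
In the *first round* we reveal $R$, $Q$, and the status in $G$ of all pairs of $U$ outside $Q$. When conditioning on this round we assume the two bounds above.

For $v\in Y\subseteq U$ write $h_v(Y)=h'_v(Y)+h''_v(Y)$, where $h''$ is the contribution of the pairs in $Q$. Let $\mathcal F_\lambda$ be the family of sets $Y\subseteq U$ such that

- $n/2-61t\le|Y|\le n/2+t$, and
- $h'_v(Y)\le\lambda$ for all but at most $2t$ vertices $v\in Y$.

Let $\lambda^*$ be the least $\lambda$ with $w(\mathcal F_\lambda)\ge c_3\sqrt\varepsilon\,n$, or $\infty$ if there is none. Here $c_3>0$ is a small constant independent of $M$. The first round determines $\lambda^*$.

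By Lemma 3.2(ii), $\psi_t\ge-\sqrt{2\Lambda d}$. So the theorem follows from the next two steps.

**Step 1: if $\psi_t\le-\sigma/10$, then $\lambda^*\le\psi_t+O(E_t)$.**

First fix $G$, satisfying Lemma 3.2 and $\psi_t\le-\sigma/10$, and a set $X$ attaining $\psi_t$. We use only the randomness of $R$ and $Q$. Let $Y=X\setminus R$. With probability $1-O(1/t)$ we have $|X\cap R|\le60t$.

Let $v\in X$ be non-exceptional. Given $v\notin R$, the sum $h'_v(Y)$ keeps each term of $h_v(X)$ independently with probability $1-\varepsilon'$, where $\varepsilon'=O(t/n)$. Its mean is at most $(1-\varepsilon')\psi_t\le\psi_t+O(E_t)$, and its variance is $O(tp)$. By Bernstein's inequality it exceeds a suitable $\lambda=\psi_t+O(E_t)$ with probability at most $d^{-2}$. Since $n/d\le t$, Markov's inequality gives at most $t$ new exceptions with probability $1-1/d$. In that case $Y\in\mathcal F_\lambda$.

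We have $D(X)=-\frac12\sum_{v\in X}h_v(X)$. By (1), the exceptional vertices and the deletion of $X\cap R$ affect this by $O(\sqrt{dtn})=o(\sigma n)$. Hence $D(Y)\ge\sigma n/50$. Given $R$, the variable $D_Q(Y)$ has mean $\varepsilon D(Y)$ and variance $O(\varepsilon nd)$. So with probability $1-O(1/t)$,
$$D_Q(Y)\ge\varepsilon\sigma n/100.\tag{4}$$

Now condition on the first round instead. The family $\mathcal F^-=\bigcup_{\mu<\lambda^*}\mathcal F_\mu$ is empty or has width less than $c_3\sqrt\varepsilon\,n$. In the latter case, Lemma 4.3(i) with $s=2\varepsilon n$ shows that the maximum of $D_Q$ over $\mathcal F^-$ has expectation at most $\varepsilon\sigma n/200$, provided $c_3$ is small. By Efron–Stein its variance is $O(\varepsilon nd)$.

Thus with probability $1-O(1/t)$ no member of $\mathcal F^-$ satisfies (4). When all these events hold, $Y\notin\mathcal F^-$, and so $\lambda^*\le\lambda$.

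**Step 2: $f(G)\le d/2+\max\{\lambda^*,-\sqrt{2\Lambda d}\}+O(E_t)$.**

Condition on the first round, and assume $\lambda^*<\infty$. Reveal the numbers $d_G(u,R)$ for $u\in U$, and choose $Y\in\mathcal F_{\lambda^*}$ maximizing
$$-\sum_{u\in Y}h_u(R)=-\sum_{v\in R}h_v(Y).$$
By Lemma 4.3(ii) this maximum has expectation $\Omega(\sqrt M)\,t\sqrt d$. By Efron–Stein its variance is $O(td)$. Put $b=\max\{10,\sqrt{2\Lambda}\}$. We fix $M$ so large that, with probability $1-O(1/t)$, the maximum is at least $2b|R|\sqrt d$.

Given the revealed numbers, the neighbourhoods in $R$ of the vertices of $U$ are independent uniform subsets of prescribed sizes. So for $v\in R$, the variable $h_v(Y)$ has mean at most $-2b\sqrt d$ and variance at most $d$. Hence
$$\mathbb P\big(h_v(Y)>-b\sqrt d\big)\le1/100 .$$
These events are pairwise negatively correlated, because the indicators of independent uniform subsets of fixed sizes are negatively associated [9]. With probability $1-O(1/t)$, at most $2t$ of them occur.

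The pairs of $Q$ have not been examined. For $v\in Y$, the sum $h''_v(Y)$ is therefore centred, with variance $O(tp)$. As in Step 1, with probability $1-1/d$ it is at most $O(E_t)$ for all but $t$ vertices. Finally, Lemma 3.2(iii) gives $|h_v(R)|=O(E_t)$ for all but $2t$ vertices.

The set $X=Y\cup R$ has size $m+x$ with $28t\le x\le111t$. All but $7t$ of its vertices satisfy
$$h_v(X)\le\max\{\lambda^*,-b\sqrt d\}+O(E_t).$$
Lemma 4.2 completes the proof. $\square$

## 5 Comparison with a Gaussian matrix

The variables $z_{uv}=a_{uv}/\sigma$, $u<v$, are independent and centred, with variance $1/n$ and $\mathbb E|z_{uv}|^3\le1/(n\sigma)$. Let $g_{uv}$ be independent centred Gaussians of variance $1/n$. We compare the two arrays by Lindeberg's method, in the form used by Chatterjee [3]. See [4] for a related comparison for cuts in random graphs.

**Lemma 5.1.** *Let $\theta\ge1$ and $F=\log\sum_ie^{F_i}$, a finite sum. Suppose that the $F_i$ are smooth and $|\partial^jF_i/\partial z_{uv}^j|\le\theta^j$ for $j=1,2,3$. Then*
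$$\mathbb E\,|F(z)-\mathbb EF(g)|=O(\theta^3n/\sigma).$$

**Proof.** The third derivative of $F$ in any one variable is $O(\theta^3)$. By Taylor's formula, replacing one $z_{uv}$ by $g_{uv}$ changes $\mathbb EF$ by $O(\theta^3/(n\sigma))$. Sum over all pairs. By Efron–Stein, $F(z)$ has standard deviation at most $\theta\sqrt n\le\theta^3n/\sigma$. $\square$

### 5.1 Sparse sets

**Lemma 5.2.** *A.s. $f(G)\le d/2-0.19\sigma$. Consequently $\psi_t\le-\sigma/10$ for all $t_0\le t\le n/\log^2d$.*

**Proof.** Let
$$D_j=\max_{|X|=j}D(X),\qquad\mu_j=\mathbb E\max_{|X|=j}\sum_{\{u,v\}\subseteq X}g_{uv}.$$
Apply Lemma 5.1 to $F_X=\theta D(X)/\sigma$ with $\theta=\sigma^{1/3}$. As $F$ is within $n$ of $\max F_X$, we get $\mathbb E|D_j/\sigma-\mu_j|=O(n\sigma^{-1/3})$.

For two $j$-sets with $|X\setminus X'|=i$, the difference of the Gaussian sums has variance $i(2j-i-1)/n$. We apply Sudakov–Fernique twice. First, this variance is at least $i(j-1)/n$. Comparison with $\sqrt{(j-1)/(2n)}\sum_{v\in X}g_v$, for standard Gaussians $g_v$, gives
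$$\mu_j\ge\Big(\frac1{2\sqrt{2\pi}}-o(1)\Big)n\ge0.199n\qquad\text{when } j=(1/2+o(1))n .$$
Second, for $j\le n/2$, passing to complements multiplies the variance by at least $(n-j)/j$. Hence
$$\mu_{n-j}\ge\sqrt{\frac{n-j}j}\,\mu_j\ge\Big(1+\frac{n-2j}n\Big)\mu_j .$$

Take $t=n/\log^2d$ and $j=\lceil n/2-t\rceil$. Since $t\gg n\sigma^{-1/3}$, a.s. $D_{n-j}-D_j\ge0.198\sigma(n-2j)$. So $D_i-D_{i-1}\ge0.198\sigma$ for some $j<i\le n-j$. If $X$ attains $D_i$, then every $v\in X$ satisfies
$$h_v(X)=D(X\setminus\{v\})-D(X)\le-0.198\sigma .$$
Thus $\psi_t\le-0.198\sigma$. Since $E_t=o(\sigma)$, Theorem 4.1 gives the bound on $f$. The last assertion follows from $\psi_t\le f(G)-d/2+1$. $\square$

### 5.2 Sparse cuts

Cuts are more expensive for the adversary.

**Lemma 5.3.** *A.s., in every partition $V=A\cup B$ with $|A|,|B|\ge n/3$, at least two vertices have more than $d/2-\sigma/10$ neighbours on the other side.*

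**Proof.** Suppose that $(A,B)$ fails, and write $|A|=n/2+y\sigma/p$ with $y\ge0$. Then $e_G(A,B)\le d|B|/2+2d$, so (1) gives $y=O(1)$. We consider only such partitions; their parts have size $(1/2+o(1))n$.

Let $x_v$ be the sum of $z_{uv}$ over all $u$ on the side opposite to $v$. Put $y_v=-y$ on $A$ and $y_v=y$ on $B$. Failure means that $x_v+y_v\le-1/10$ for all but at most one vertex.

Take a smooth $\varphi:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,-1/10]$ and to 1 on $[-1/20,\infty)$. For a large constant $M$, put
$$F_A=-M\sum_v\varphi(x_v+y_v),\qquad F=\log\sum_Ae^{F_A}.$$
Failure implies $F(z)\ge-M$. By Lemma 5.1 it suffices to show that $\mathbb EF(g)\le-\Omega(n)$.

Subtract from every $g_{uv}$ the average of all of them. This changes $\mathbb EF$ by $O(\sqrt n)$. Now fix $A$, and let $n_v$ be the size of the side opposite to $v$. After the subtraction,
$$n\operatorname{Cov}(x_u,x_v)=n_v\mathbf 1_{u=v}+\mathbf 1_{u,v\text{ on opposite sides}}-n_un_v\Big/\binom n2 .$$
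So the covariance matrix $\Sigma$ is within $o(1)$ in operator norm of $\frac12I-\frac1{2n}\chi\chi^{\mathsf T}$, where $\chi$ is the $\pm1$ vector of the partition. Hence for some $\tau=1/2+o(1)$, the matrix $\tau I-\Sigma$ is positive semidefinite with trace $o(n)$.

Let $\zeta$ be an independent centred Gaussian vector with covariance $\tau I-\Sigma$. Then $x+\zeta$ has independent $N(0,\tau)$ coordinates, and $\mathbb E\sum|\zeta_v|=o(n)$. The function $F_A$ is Lipschitz in each $x_v$. Applying Jensen's inequality in $\zeta$ gives
$$\mathbb Ee^{F_A}\le e^{o(n)}\prod_v\Big(\Phi\Big(\frac{-1/20-y_v}{\sqrt\tau}\Big)+e^{-M}\Big),$$
where $\Phi$ is the standard normal distribution function.

Pair the vertices of $B$ with vertices of $A$, leaving $o(n)$ unpaired. Since $\Phi$ is log-concave, each pair contributes at most $\Phi(-1/15)^2+3e^{-M}$. For large $M$ this is a constant $\rho<1/4$. Therefore
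$$\mathbb EF(g)\le n\log2+\tfrac n2\log\rho+o(n)=-\Omega(n).\qquad\square$$

### 5.3 Proofs of the main theorems

**Proof of Theorem 2.1.** Let $G'=G-H$ be non-Hamiltonian with $\Delta(H)=r=r(G)$. By Fact 1.2 and Lemma 5.2, $r\le d/2-0.19\sigma$, so Theorem 3.1 applies.

In case (a), König's theorem gives one vertex covering all edges of $G'$ between $A$ and $B$. Every other vertex has at most $r+1$ neighbours across in $G$, which contradicts Lemma 5.3.

So (b) holds. Every isolated vertex $v$ of $G'[X]$ satisfies
$$h_v(X)\le r-d/2-kp+1 .$$
There are at least $n/3$ such vertices, so Lemma 3.2(ii) gives $kp=O(\sqrt d)$. Put $t=12(k+L/p)+L/p+t_0$. Then $t_0\le t\le n/\log^2d$ and $\psi_t\le r-d/2-kp+1$. By Theorem 4.1 and Lemma 5.2,
$$f(G)\le r-kp+O\Big(\sqrt{(|k|p+\log d)\log d}\Big).$$
Since $kp\ge-L$, the right side is at most $r+O(\log d)$. $\square$

**Proof of Theorem 2.3.** By Theorem 2.1 it suffices to prove both parts for $f$.

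(i) Let $Z_p=(f(G(n,p))-d/2)/\sigma$ and $p_1=\log^{40}n/n$. Let $p,p'$ be two densities in our range, one of which is $p_1$. We claim that, along any subsequence and for any $\lambda=\lambda(n)$,
$$\mathbb P(Z_p\le\lambda)=\Omega(1)\quad\Longrightarrow\quad Z_{p'}\le\lambda+o(1)\ \text{ a.s.}\tag{5}$$

Put $\tau=\min\{np,np'\}^{-1/20}$. Take a smooth $\varphi:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. For $|X|=m$ set
$$F_X=-\tau^{-2}\sum_{v\in X}\varphi\Big(\tau^{-1}\Big(\sum_{u\in X\setminus\{v\}}z_{uv}-\lambda\Big)\Big),\qquad F=\log\sum_Xe^{F_X}.$$
Lemma 5.1 applies with $\theta=O(\tau^{-3})$, and its error is $o(n)$ at both densities.

If $Z_p\le\lambda$, then $F(z)\ge0$. Hence $\mathbb EF(g)\ge-o(n)$. So at density $p'$, a.s. some $X$ has $F_X\ge-n$. This gives $\psi_t\le(\lambda+2\tau)\sigma'$ for $t=\tau^2n$, where $\sigma'$ is the value of $\sigma$ at $p'$.

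Because one of the densities is $p_1$, we have $\log(np')/p'\le t\le n/\log^2(np')$. Theorem 4.1 and Lemma 5.2 now give (5).

Let $-\kappa_n$ be a median of $Z_{p_1}$. By Lemmas 3.2(ii) and 5.2, $\kappa_n$ is bounded and at least $0.19$. Applying (5) from $p_1$ to $p$ gives $Z_p\le-\kappa_n+o(1)$ a.s. Suppose that $\mathbb P(Z_p\le-\kappa_n-\eta)=\Omega(1)$ along a subsequence, for some fixed $\eta>0$. Then (5) from $p$ to $p_1$ contradicts the choice of the median. This proves (i).

(ii) Let $s_y$ be the largest size of a set inducing maximum degree at most $y$. Changing the edges at one vertex changes $s_y$ by at most 1. So Efron–Stein, applied with the vertices exposed in turn, gives $\operatorname{Var}s_y\le n$. Also $t_0\gg\sqrt n$ when $p\le n^{-1/2}$.

If $\mathbb P(f\le y)=\Omega(1)$, it follows that a.s. $s_y\ge m-t_0$, and so $\psi_{t_0}\le y-d/2+O(\log d)$. By Theorem 4.1 and Lemma 5.2, a.s. $f\le y+C\log d$ for a constant $C$. As in (i), this implies that $f$ is a.s. within $C\log d+1$ of its median. $\square$

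## 6 Concluding remarks

### 6.1 The range of $p$

We assumed that $p$ is bounded away from 1. Some restriction is needed in Section 5, because in $K_n$ disconnecting the graph costs as much as creating a large independent set, up to rounding. At the other end, we have not treated the window $np=(2/(1-\log2)+o(1))\log n$, where the minimum degree competes with $f(G)$.

### 6.2 Open problems

Two natural strengthenings remain unproved. The first concerns the logarithm in Theorem 2.1. It comes from Section 4, as Theorem 3.1 by itself loses only a constant.

**Problem 6.1.** Is $f(G)-r(G)$ a.s. bounded? Is it at most 1?

The second concerns the coefficient in Theorem 2.3. Ho [8] recently proved that the free energy of non-convex vector spin glasses converges. Our quantity is a min–max of linear functions of the matrix, and we do not see how to reduce it to that setting.

**Problem 6.2.** Does $\kappa_n$ converge, and if so, to what value?
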